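\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sd}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Nirenberg problem is NP-hard]{The Nirenberg problem on the sphere and on the disk is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nirenberg problem asks which functions on the sphere are the Gaussian curvature of a conformal metric. We prove that this question is NP-hard, and that so is its analogue on the disk. The curvatures we use are explicit smooth functions, which change sign and are parametrized by polynomials in two variables. On the sphere they are Morse functions with exactly two critical points. Hence, unless $\mathrm{P}=\mathrm{NP}$, neither problem has a necessary and sufficient condition for solvability that can be checked in polynomial time. The proof is based on an exact solvability criterion for a family of curvatures, in terms of the forces between bubbles.
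\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a smooth function on a compact Riemannian surface. The Kazdan-Warner problem asks whether $K$ is the Gaussian curvature of a conformal metric. On two surfaces the answer is complete and very simple. On a flat torus, $K$ must either vanish identically, or change sign and have negative mean (\cite{KW}). On the projective plane, $K$ only needs to be positive somewhere (\cite{Moser}).

\medskip

On the round sphere the question is due to Nirenberg, and it amounts to the equation
\begin{equation}\label{sphere}
-\Delta v+2=2Ke^{v}\quad\mbox{in }\Sd .
\end{equation}
Kazdan and Warner showed that every solution satisfies
\begin{equation}\label{KW}
\int_{\Sd}(X\cdot\nabla K)\,e^{v}=0
\end{equation}
for every gradient conformal vector field $X$. In particular, nonconstant affine functions are not curvatures. In the opposite direction, the following sufficient condition was found by Chang and Yang for positive $K$. For sign-changing functions see \cite{Han, ChL, Anderson}, and see \cite{CGY, Ji} for formulations in terms of the degree.

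\begin{theorem}[\cite{ChYg, Anderson}]\label{teoA}
Let $K$ be a smooth Morse function on $\Sd$, positive somewhere. Assume that $0$ is a regular value, and that $\Delta K\neq0$ at the critical points in $\{K>0\}$. If this set contains $k_1$ local maxima and $k_2$ saddle points with $\Delta K<0$, and $k_1\neq k_2+1$, then \eqref{sphere} has a solution.
\end{theorem}

The case $k_1=k_2+1$, in which the degree vanishes, contains open sets both of solvable and of non-solvable functions (\cite{Anderson}). It is understood for nondegenerate rotationally symmetric $K$ (\cite{XuYang, ChenLi}). Particular functions have recently been studied with the help of computers (\cite{ML, Platt}). No condition comparable to those of the torus and the projective plane has been found.

\medskip

On the unit disk $\D$ one prescribes also the geodesic curvature $h$ of the boundary. If $\n$ denotes the outer normal, the problem reads
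\begin{equation}\label{disk}
\left\{\begin{array}{ll}
-\Delta u=2Ke^{u} & \mbox{in }\D,\\[2pt]
\displaystyle\frac{\partial u}{\partial\n}+2=2he^{u/2} & \mbox{on }\partial\D .
\end{array}\right.
\end{equation}
Building on the blow-up analysis of \cite{jlmr}, Ruiz obtained the counterpart of Theorem \ref{teoA}.

\begin{theorem}[\cite{Ruiz}]\label{teoB}
Let $K,h\geq0$ be of class $C^2$, one of them strictly positive. Set $\Phi=H+\sqrt{H^2+K}$, where $H$ is the harmonic extension of $h$. If $\nabla\Phi\neq0$ on $\partial\D$ and the Brouwer degree of $\nabla\Phi$ in $\D$ is not zero, then \eqref{disk} has a solution.
\end{theorem}

A flow approach to \eqref{disk} is developed in \cite{Struwe}, and negative $K$ is considered in \cite{lsrsr}. Here too a characterization of the solvable data is missing.

\medskip

The purpose of this paper is to show that there is a reason for this. Both problems contain arbitrary instances of an NP-complete problem.

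Let $y=(y_1,y_2)$ be the stereographic coordinate of $\Sd=\R^2\cup\{\infty\}$. Define
\[
\chi(y)=e^{-1/(|y|^2-1)}\ \mbox{ if }|y|>1,\qquad \chi(y)=0\ \mbox{ if }|y|\leq1 .
\]
We say that a polynomial $P\in\mathbb{Q}[y_1,y_2]$ is \emph{admissible} if it is even in $y_1$ and $P(y)\leq C-c|y|^2$ for some $C,c>0$. In that case
\begin{equation}\label{KP}
K_P=e^{P}-\chi
\end{equation}
is a smooth function on $\Sd$. The map $\omega(z)=(1-z)/(1+z)$ sends $\D$ conformally onto the hemisphere $\{y_1>0\}$, so $K_P\circ\omega$ is smooth on $\overline{\D}$. As an input for an algorithm, $P$ is given by the list of all its coefficients up to its degree, written in binary.

\begin{theorem}\label{main}
Given an admissible polynomial $P$, each of the following questions is NP-hard.
\begin{enumerate}
\item[i)] Does \eqref{sphere} have a solution for $K=K_P$?
\item[ii)] Does \eqref{disk} have a solution for $K=K_P\circ\omega$ and $h=0$?
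\end{enumerate}
This remains true if $K_P$ is required to be a Morse function with exactly two critical points.
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, no condition that can be checked in polynomial time is necessary and sufficient for solvability, even within the family \eqref{KP}. Unless $\mathrm{NP}=\mathrm{coNP}$, there is also no complete system of obstructions, extending \eqref{KW}, whose use for each non-solvable $K_P$ can be verified in polynomial time. Observe that a Morse function with two critical points differs from an affine function only by a diffeomorphism. So the difficulty is invisible to the critical points of $K$. We know of no earlier result on the complexity of these problems.

\medskip

Theorem \ref{main} follows from a necessary and sufficient condition, which is unconditional and is the analytic core of the paper.

\begin{definition}\label{network}
A \emph{network} consists of points $z_i=(a_i,b_i)\in\mathbb{Q}^2$ with distinct first coordinates, vectors $e_i=(1,c_i)\in\mathbb{Q}^2$ and rational numbers $\theta_i>0$, for $i=1,\dots,N$. We set
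\begin{equation}\label{Fij}
F_{ij}=e_i\cdot\frac{z_j-z_i}{|z_j-z_i|^2},\qquad j\neq i .
\end{equation}
A nonempty set $S\subset\{1,\dots,N\}$ is \emph{self-supporting} if
\[
\sum_{j\in S\setminus\{i\}}F_{ij}>\theta_i\quad\mbox{for every }i\in S .
\]
\end{definition}

\begin{theorem}\label{main2}
From any network one can compute, in polynomial time, an admissible polynomial $P$ such that $K_P$ is a Morse function with exactly two critical points, and the following statements are equivalent.
\begin{enumerate}
\item[a)] Problem \eqref{sphere} has a solution for $K=K_P$.
\item[b)] Problem \eqref{disk} has a solution for $K=K_P\circ\omega$, $h=0$.
\item[c)] The network has a self-supporting set.
\end{enumerate}
Moreover, different self-supporting sets give rise to different solutions.
\end{theorem}

\begin{remark}
The functions $K_P$ change sign, and this is essential in our proof. Whether the problem is NP-hard for positive $K$, or under the sign assumptions of Theorem \ref{teoB}, is left open. Our polynomials have degree $O(N)$, but their coefficients are exponentially large. Finally, Theorem \ref{main} says nothing against characterizations that cannot be checked efficiently.
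\end{remark}

Let us describe the idea of the proof. After a rescaling, $K=e^{-W}-\kappa\chi$, where the negative part lies very far from the origin. It can compensate for several spherical bubbles, each of total curvature $4\pi$. These bubbles attract each other and are subject to the force $-\nabla W$. We choose $W$ with a single minimum, to which a steep and winding valley descends. The valley passes through each $z_i$ with uphill direction $e_i$, and there its slope drops to $4\theta_i$. A bubble can rest only at the minimum or near one of these points. It rests near $z_i$ only if the other bubbles pull it uphill strongly enough, and this is condition c).

The description of bubbles as point vortices is classical, see \cite{NS, BP, dKM, EGP}. Bubbles compensated by negative curvature appear in \cite{BGS, dPR}. Two further things are needed here. First, all solutions have to be controlled, including those with so many bubbles that their attraction competes with the steep part of the valley. We exclude them by the choice of $\kappa$. Second, $P$ must have polynomial size while the number of bubbles is unbounded. So we cannot argue by compactness, and we use only integral identities with explicit errors. For the same reason the solutions are found by a Leray-Schauder argument instead of a Lyapunov-Schmidt reduction.

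\medskip

Section 2 contains the integral formulation of the problem and two quantitative lemmas. The curvature is constructed in Section 3. In Section 4 we show that every solution determines a self-supporting set, and in Section 5 we prove the converse. The proofs of Theorems \ref{main2} and \ref{main} are completed in Section 6.

\section{Preliminaries}

Throughout the paper, $C$ denotes positive absolute constants. We fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.

\subsection{The integral formulation}

Let $R\geq1$ and $\kappa>0$. We use on $\Sd$ the coordinate $x=Ry$, and $B(x,r)$ denotes a Euclidean disk in this coordinate. In particular $\chi=0$ for $|x|\leq R$. Put $\langle x\rangle=(R^2+|x|^2)^{1/2}$ and
\[
d\sigma=\frac{R^2}{\pi\langle x\rangle^4}\,dx,\qquad G(x,x')=\log\frac{\langle x\rangle\langle x'\rangle}{R\,|x-x'|}.
\]
Here $\sigma$ is the normalized area of $\Sd$, and $e^{-G}$ is half the chordal distance. Hence $G\geq0$ and $\int e^{3G(x,x')/2}d\sigma(x)\leq C$. Moreover,
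\begin{equation}\label{G}
G(x,x')\geq\log\frac{R}{|x-x'|},\qquad G(x,x')\leq\log\frac{3R}{\rho},
\end{equation}
where the second inequality holds if $|x|\leq R/2$, $\rho\leq R$ and $|x-x'|\geq\rho$. We identify measures with their densities with respect to $\sigma$, and write $G\mu=\int G(\cdot,x')\,d\mu(x')$.

The first lemma is a form of the inequality of Brezis and Merle (\cite{BM}).

\begin{lemma}\label{BM}
Let $\mu\geq0$ have mass $m$, and let $L\geq0$. Let $E$ be a measurable set such that $\mu\{G(x,\cdot)>L\}\leq1/8$ for all $x\in E$. Then
\[
\|e^{4G\mu}\|_{L^3(E,\sigma)}\leq C(1+m)e^{4mL}.
\]
\end{lemma}

\begin{proof}
For $x\in E$, the restriction of $8\mu$ to $\{G(x,\cdot)>L\}$ has mass at most one. By Jensen's inequality,
\[
e^{12\,G\mu(x)}\leq e^{12mL}\Big(1+8\int e^{3G(x,x')/2}\,d\mu(x')\Big).
\]
It suffices to integrate in $x$.
\end{proof}

Given $0\leq\mu\in L^3(\sigma)$ with mass $m>1$, consider the auxiliary problem
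\begin{equation}\label{aux}
-\Delta v+2=2\mu-2\kappa\chi e^{v}\quad\mbox{in }\Sd .
\end{equation}
It has a unique solution, since the associated functional is strictly convex and, as $m>1$, coercive. The measure $\nu=\kappa\chi e^v$ has mass $m-1$ and is supported in $\{|x|\geq R\}$. By Green's formula there is $\gamma\in\R$ such that
\begin{equation}\label{green}
v=\gamma+4G\mu-4G\nu .
\end{equation}
In particular $v\leq\gamma+4G\mu$. By \eqref{G}, $G\nu\leq Cm$ in $B(0,R/2)$. The flat conformal factor $u=v-4\log\langle x\rangle$ satisfies
\begin{equation}\label{grad}
\nabla u(x)=4\int\frac{x'-x}{|x'-x|^2}\,d(\mu-\nu)(x').
\end{equation}

\begin{lemma}\label{level}
We have $\kappa e^\gamma\leq e^{Cm}$. If
\begin{equation}\label{tail}
m\geq2\quad\mbox{and}\quad\mu\{|x|\geq R/2\}\leq1/8,
\end{equation}
then also $\kappa e^{\gamma}\geq e^{-Cm}$. On the set of those $\mu$ which satisfy \eqref{tail}, the map $\mu\mapsto v$ is continuous and compact from $L^3(\sigma)$ to $C^1(\Sd)$.
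\end{lemma}

\begin{proof}
The mean of $v$ with weight $\chi$ is at least $\gamma-Cm$. By Jensen's inequality, $m-1=\kappa\int\chi e^v d\sigma\geq C^{-1}\kappa e^{\gamma-Cm}$. Under \eqref{tail}, Lemma \ref{BM} applies to $E=\{|x|\geq R\}$ with $L=\log6$, and gives $1\leq m-1\leq\kappa e^{\gamma}e^{Cm}$.

If in addition $\mu$ is bounded in $L^3$, then $\gamma$ is bounded and $v$ is bounded from above. So $v$ is bounded in $W^{2,3}$. This gives compactness, and continuity follows from uniqueness.
\end{proof}

\subsection{Pohozaev-type identities}

For a smooth vector field $X$ on $\R^2$ we define
\[
H_X(x,x')=\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2},\qquad
\cQ_\mu(X)=\int\dv X\,d\mu-2\iint H_X\,d\mu\,d\mu .
\]
The kernel $H_X$ is bounded by the Lipschitz constant of $X$. This way of symmetrizing the interaction is well known for the Euler and Keller-Segel equations, see \cite{Schochet, SS}.

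Let $W$ be a polynomial with $W\geq c|x|^2-c'$ for some $c,c'>0$. A function $v$ solves \eqref{sphere} with $K=e^{-W}-\kappa\chi$ if and only if it solves \eqref{aux} with $\mu=e^{v-W}$. In that case $m>1$, by the Gauss-Bonnet formula.

\begin{proposition}\label{poho}
Let $v$ be such a solution, and $\mu=e^{v-W}$. Then
\begin{equation}\label{kw}
\int x\cdot\nabla W\,d\mu\leq0 .
\end{equation}
Moreover, for every $X$ supported in $B(0,R/2)$,
\begin{equation}\label{local}
\Big|\int X\cdot\nabla W\,d\mu-\cQ_\mu(X)\Big|\leq\frac{8m^2}{R}\sup|X| .
\end{equation}
\end{proposition}

\begin{proof}
Inequality \eqref{kw} is \eqref{KW} for the field $x$, since $x\cdot\nabla\chi\geq0$. The Lebesgue density of $\mu$ is a multiple of $e^{u-W}$. Hence
\[
\int X\cdot\nabla W\,d\mu=\int\dv X\,d\mu+\int X\cdot\nabla u\,d\mu .
\]
We insert \eqref{grad} in the last integral. After symmetrization, the contribution of $\mu$ is $-2\iint H_X\,d\mu\,d\mu$. That of $\nu$ is bounded by the right hand side of \eqref{local}.
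\end{proof}

The next lemma is a quantitative, one-sided version of the quantization of Li and Shafrir (\cite{LS}).

\begin{lemma}\label{quant}
Let $\mu\geq0$ be an absolutely continuous measure of mass at most $m$, where $m\geq1$. Let $x_0\in\R^2$, $\rho_1>0$ and $\e\in(0,1/4)$. Assume that
\[
|\cQ_\mu(X)|\leq\frac{\e}{\rho_1}\sup|X|\quad\mbox{for all $X$ supported in }B(x_0,\rho_1).
\]
If $\mu(B(x_0,\rho))>1/8$ for some $\rho\leq\rho_1\e^{1+m/\e}$, then $\mu(B(x_0,\rho_1))\geq1-Cm^2\e$.
\end{lemma}

\begin{proof}
Take $x_0=0$. Among the radii $t=\e^j\rho_1$ with $1\leq j\leq\lceil m/\e\rceil$, there is one for which the annulus $A=\{t\leq|x|<t/\e\}$ has mass at most $\e$. Since $t\geq\rho$, we have $m'=\mu(B(0,t))>1/8$.

Let $X=\eta(|x|/t)\,x$. On $B(0,t)$ we have $\dv X=2$, and $H_X=1$ if both points lie in this disk. If one point lies in $B(0,t)$ and the other outside $B(0,t/\e)$, then $|H_X|\leq C\e$. The points of $A$ contribute at most $Cm\e$ to $\cQ_\mu(X)$. Therefore $|2m'-2m'^2|\leq Cm^2\e$, and $m'\geq1-Cm^2\e$.
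\end{proof}

\section{The construction of the curvature}

We fix a network, and denote by $n\geq2$ the number of binary digits in its description. We write $A\lesssim B$ if $A\leq2^{n^C}B$ for an absolute constant $C$. The symbols $\gtrsim$, $\asymp$ and $O_*(\cdot)$ have the corresponding meaning. Rational numbers computed from the network in polynomial time are $O_*(1)$, and so are the inverses of the nonzero ones. Observe also that a product of at most $Cn$ factors, all bounded by the same $O_*(1)$ quantity, is $O_*(1)$.

\subsection{Normalization of the network}

Let $Q$ be a common denominator of the numbers $F_{ij}$ and $\theta_i$, and $\delta=1/(2Q)$. We replace each $\theta_i$ by $\theta_i+\delta$. The self-supporting sets do not change, and now
\begin{equation}\label{margin}
\Big|\sum_{j\in S\setminus\{i\}}F_{ij}-\theta_i\Big|\geq\delta\quad\mbox{for all $S$ and all $i$}.
\end{equation}
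Next, we set
\[
k=16N+10,\qquad\bar m=2k+3 .
\]
We translate the network horizontally so that $a_i\geq4\bar m|e_i|/\delta$ for all $i$. We add the points $z_0=0$ and $z_{-i}=(-a_i,b_i)$, and define $F_{ij}$ by \eqref{Fij} also for $j\leq0$. Then
\begin{equation}\label{far}
|F_{ij}|\leq\frac{\delta}{4\bar m}\quad\mbox{if }j\leq0<i .
\end{equation}

\subsection{The valley}

By Hermite interpolation at $0$ and $\pm a_i$, there is an even polynomial $q$ of degree at most $6N$ with
\[
q(0)=0,\qquad q(a_i)=b_i,\qquad q'(a_i)=c_i,\qquad q''(a_i)=0 .
\]
Let $\ell_1,\dots,\ell_N$ be the Lagrange basis for the nodes $a_1^2,\dots,a_N^2$, and define
\[
g(t)=(1+t^2)^{4N}\prod_{i=1}^N(t^2-a_i^2)^2,\qquad
\vartheta(t)=\sum_{i=1}^N\frac{4\theta_i}{a_i}\,\ell_i(t^2)^2 .
\]
We have $\vartheta>0$ because $\sum\ell_i=1$. With $\zeta=x_2-q(x_1)$, we put
\[
W_0(x)=\int_0^{x_1}tg(t)\,dt+\zeta^2 .
\]
The critical set of $W_0$ is $\{z_j:|j|\leq N\}$. We denote by $d(x)$ the distance to this set.

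\begin{lemma}\label{W0}
There are $r_0\asymp1$ and $R_0\asymp1$, with $r_0<\frac12\min a_i$, such that:
\begin{enumerate}
\item[i)] $x\cdot\nabla W_0\geq\frac12|x|^2-O_*(1)$ in $\R^2$, and $x\cdot\nabla W_0\geq1$ for $|x|\geq R_0$;
\item[ii)] $x\cdot\nabla W_0\gtrsim|x|^2$ for $|x|\leq r_0$;
\item[iii)] $W_0\gtrsim1$ for $|x|\geq r_0$;
\item[iv)] $|\nabla W_0|\gtrsim\min\{1,d(x)\}^2$ for $|x|\leq2R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=x_1$. Then
\[
x\cdot\nabla W_0=t^2g+2\zeta^2+2\zeta(q-tq')\geq t^2g+\zeta^2-(q-tq')^2,
\]
and $\frac12|x|^2\leq\frac12t^2+\zeta^2+q^2$. The polynomial $t^2g-(q-tq')^2-q^2-\frac12t^2$ is monic of degree $12N+2$, with coefficients $O_*(1)$. So it is bounded from below by $-O_*(1)$, which gives i). Near the origin $g\gtrsim1$ and $|q|+|tq'|\lesssim t^2$, which gives ii). Since $\int_0^{t}sg(s)\,ds$ increases with $|t|$, it is $\gtrsim\min\{1,t^2\}$, and iii) follows.

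Finally, $\partial_2W_0=2\zeta$ and $(1,q')\cdot\nabla W_0=tg$. The real zeros of $tg$ are $0$ and $\pm a_i$. They are at most double, and their mutual distances are $\gtrsim1$. This proves iv).
\end{proof}

\subsection{The choice of the parameters}

Let $C_*$ be a large absolute integer, and
\[
\ell=n^{C_*},\qquad M=2^{\ell},\qquad R=M^2,\qquad\kappa=e^{2k\ell}.
\]
Thus $R^k\leq\kappa\leq R^{2k}$. The constants implicit in the symbol $\lesssim$ will never depend on $C_*$, and only finitely many estimates will be used. We can therefore fix $C_*$ so that all the quantities $O_*(1)$ below, as well as $\log M$, are smaller than any prescribed positive power of $M$. We use this without further mention.

We define
\begin{equation}\label{W}
W(x)=w(x_1)+M\zeta^2,\qquad w(t)=\int_0^t s\,\big(Mg(s)+\vartheta(s)\big)\,ds,
\end{equation}
and
\begin{equation}\label{K}
K=e^{-W}-\kappa\chi,\qquad P(y)=-W(Ry)-2k\ell .
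\end{equation}
The polynomial $P$ has rational coefficients and is computed in polynomial time. It is admissible by Lemma \ref{W0} i). Since $K=\kappa K_P$, problem \eqref{sphere} is solvable for $K$ if and only if it is solvable for $K_P$.

Let $Y=(1,q'(x_1))$ be the field tangent to the valley. We will often use that
\begin{equation}\label{propW}
\begin{gathered}
W\geq MW_0\geq0,\qquad x\cdot\nabla W\geq M\,x\cdot\nabla W_0,\\
\partial_2W=2M\zeta,\qquad Y\cdot\nabla W=w'(x_1),\qquad w'(a_i)=4\theta_i .
\end{gathered}
\end{equation}

\begin{lemma}\label{morse}
$K$ is a Morse function with exactly two critical points.
\end{lemma}

\begin{proof}
Since $w'(t)$ has the sign of $t$ and $w''(0)>0$, the only critical point of $W$ is a nondegenerate minimum at the origin. In $B(0,R)$ we have $K=e^{-W}$. For $|x|\geq R_0$ we have $x\cdot\nabla K<0$. At $\infty$, the function $e^{-W}$ vanishes to infinite order and $\chi$ has a nondegenerate maximum.
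\end{proof}

\section{The necessary condition}

In this section we prove the following proposition.

\begin{proposition}\label{nec}
If \eqref{sphere} has a solution for the function $K$ in \eqref{K}, then the network has a self-supporting set.
\end{proposition}

Let $v$ be a solution and $\mu=e^{v-W}$. We keep the notation of Section 2.

\subsection{The bound on the mass}

\begin{lemma}\label{mass}
We have $m\leq\bar m$.
\end{lemma}

\begin{proof}
By \eqref{kw}, \eqref{propW} and Lemma \ref{W0} i),
\begin{equation}\label{moment}
\int|x|^2\,d\mu\lesssim m .
\end{equation}
We apply \eqref{local} with $X=\eta(|x|/M)\,x$. On the one hand, $\int X\cdot\nabla W\,d\mu\geq-O_*(Mm)$. On the other hand, the mass outside $B(0,M)$ is $O_*(mM^{-2})$, so $\cQ_\mu(X)\leq Cm-\frac32m^2$. The error in \eqref{local} is at most $Cm^2/M$. It follows that $m\lesssim M$. By \eqref{moment}, $\mu\{|x|\geq R/2\}\leq1/8$.

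We may assume that $m\geq2$. Then Lemma \ref{level} gives $e^\gamma\geq\kappa^{-1}e^{-Cm}$. By \eqref{moment} there is $1\leq R_1\lesssim1$ with $\mu(B(0,R_1))\geq m/2$. On $B(0,1/M)$ we have $W\leq1$ and, by \eqref{G} and \eqref{green},
\[
v\geq\gamma-Cm+2m\log\frac{R}{2R_1}.
\]
The $\sigma$-measure of this disk is at least $R^{-3}/2$. Hence
\[
m\geq\mu(B(0,1/M))\geq\kappa^{-1}R^{-3}e^{-Cm}\Big(\frac{R}{2R_1}\Big)^{2m}.
\]
Since $R$ is much larger than $R_1^2$, this implies $R^m\leq\kappa R^3\leq R^{2k+3}$.
\end{proof}

From now on $m$ and $e^{Cm}$ are $O_*(1)$. In particular $e^\gamma\leq1$, by Lemma \ref{level}.

\subsection{The balance of forces}

We set
\[
r_1=M^{-1/10},\qquad B_j=B(z_j,r_1),\qquad m_j=\mu(B_j),\qquad|j|\leq N .
\]

\begin{lemma}\label{balance}
We have
\begin{equation}\label{outside}
\mu\{d(x)\geq r_1/2\}\lesssim M^{-3/5}.
\end{equation}
Moreover, for $1\leq i\leq N$,
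\begin{equation}\label{ineq}
\theta_im_i\leq m_i\sum_{j\neq i}m_jF_{ij}+O_*(r_1),\qquad m_i\leq1+O_*(r_1),
\end{equation}
where the sum runs over all $j\neq i$ with $|j|\leq N$.
\end{lemma}

\begin{proof}
Let $\eta_0=\eta(|x|/R_0)$ and $X=\eta_0(\nabla W_0-x)$. Adding \eqref{kw} and \eqref{local} we get
\[
\int\big(\eta_0\nabla W_0+(1-\eta_0)x\big)\cdot\nabla W\,d\mu\lesssim1 .
\]
The integrand is at least $M\big(\eta_0|\nabla W_0|^2+(1-\eta_0)\,x\cdot\nabla W_0\big)-O_*(1)$. By Lemma \ref{W0} we obtain $\int\min\{1,d\}^4\,d\mu\lesssim M^{-1}$, and \eqref{outside} follows.

Now let $\eta_i=\eta(|x-z_i|/r_1)$ and $X=\eta_iY$. The Lipschitz constant of $X$ is $O_*(1/r_1)$. By \eqref{outside}, the points outside $\bigcup B_j$ contribute $O_*(M^{-1/2})$ to $\cQ_\mu(X)$. On $B_i$ we have $\dv X=0$. On $B_i\times B_i$ we have $H_X=O_*(r_1)$, because $q''(a_i)=0$. On $B_i\times B_j$ with $j\neq i$ we have $H_X=-F_{ij}+O_*(r_1)$. So \eqref{local} and \eqref{propW} give
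\begin{equation}\label{force}
\int\eta_i\,w'(x_1)\,d\mu=4m_i\sum_{j\neq i}m_jF_{ij}+O_*(r_1).
\end{equation}
Write $t=x_1-a_i$. On the support of $\eta_i$,
\[
w'\geq4\theta_i-O_*(r_1),\qquad w'\gtrsim Mt^2 .
\]
This proves the first inequality in \eqref{ineq}.

Finally, take $X=\eta_i\,(x-z_i)$. In the same way we obtain
\[
\int\eta_i\,(x-z_i)\cdot\nabla W\,d\mu=2m_i-2m_i^2+O_*(r_1).
\]
Let $\beta=q(x_1)-b_i-tq'(x_1)=O_*(t^2)$. On the support of $\eta_i$,
\[
(x-z_i)\cdot\nabla W=tw'+2M\zeta(\zeta+\beta)\geq tw'-\tfrac12M\beta^2\geq-O_*(r_1)\,w' .
\]
The integral in \eqref{force} is $O_*(1)$. Hence $m_i^2-m_i\leq O_*(r_1)$, which is the second inequality.
\end{proof}

\subsection{The quantization}

Let
\begin{equation}\label{rho}
\e=M^{-3/4},\qquad\rho_1=M^{-2},\qquad\rho=\exp(-M^{4/5}).
\end{equation}
These numbers satisfy $\rho\leq\rho_1\e^{1+\bar m/\e}$ and $\e/\rho_1=M^{5/4}$. We say that a point $x$ is \emph{heavy} if $\mu(B(x,\rho))>1/8$. By \eqref{outside}, every heavy point lies within distance $r_1/2+\rho$ of some $z_j$.

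\begin{lemma}\label{dich}
Let $j\neq0$. If $B_j$ contains a heavy point, then $m_j\geq1-O_*(\e)$. Otherwise $m_j\leq1/M$. The first case occurs for at least one $j\neq0$.
\end{lemma}

\begin{proof}
Let $x_0\in B_j$ be heavy, so that $B(x_0,\rho_1)\subset B_j$. By \eqref{local}, we have $|\cQ_\mu(X)|\lesssim M\sup|X|$ for $X$ supported in this disk. Lemma \ref{quant} gives the first assertion.

Now let $E\subset\{r_0\leq|x|\leq R_0+1\}$ contain no heavy point. By \eqref{G}, Lemma \ref{BM} applies with $L=\log(3R/\rho)\leq2M^{4/5}$. Since $W\gtrsim M$ on $E$, we get
\begin{equation}\label{light}
\mu(E)\leq e^{\gamma}\,\sup_Ee^{-W}\int_Ee^{4G\mu}\,d\sigma\leq e^{\gamma}\exp(-M^{9/10}).
\end{equation}
For $E=B_j$ this gives the second assertion.

Suppose that all heavy points lie in $B_0$. Then \eqref{light} holds for the annulus $E=\{r_0\leq|x|\leq R_0\}$, on which $|x\cdot\nabla W|\lesssim M$. Outside $E$ we have $x\cdot\nabla W\geq0$. On $B(0,1/M)$ we have $W\leq1$, $v\geq\gamma-Cm$ and $x\cdot\nabla W\gtrsim M|x|^2$. Therefore
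\[
\int_{B(0,1/M)}x\cdot\nabla W\,d\mu\gtrsim e^{\gamma}M^{-7},\qquad
\int_E|x\cdot\nabla W|\,d\mu\lesssim e^\gamma M\exp(-M^{9/10}).
\]
Thus $\int x\cdot\nabla W\,d\mu>0$, which contradicts \eqref{kw}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
Let $S$ be the set of indices $j\geq1$ such that $B_j$ contains a heavy point. The function $K$ is even in $x_1$. So, reflecting $v$ if necessary, we may assume by Lemma \ref{dich} that $S\neq\emptyset$. For $j\geq1$, Lemmas \ref{balance} and \ref{dich} give $m_j=1+O_*(r_1)$ if $j\in S$, and $m_j\leq1/M$ otherwise. By \eqref{far} and Lemma \ref{mass}, the indices $j\leq0$ contribute at most $\delta/4$ to the sum in \eqref{ineq}. Hence
\[
\sum_{j\in S\setminus\{i\}}F_{ij}\geq\theta_i-\delta/2\quad\mbox{for all }i\in S .
\]
By \eqref{margin}, $S$ is self-supporting.
\end{proof}

\section{The existence of solutions}

Let $S$ be a self-supporting set, and $\hat S=S\cup(-S)$. Since the $\theta_i$ are positive, $S$ has at least two elements. In this section \emph{even} means even in $x_1$.

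\begin{proposition}\label{suf}
Problem \eqref{sphere}, with $K$ as in \eqref{K}, has an even solution $v$. The measure $e^{v-W}$ gives mass at least $1/2$ to $B_j$ if $j\in\hat S$, and less than $1/2$ otherwise.
\end{proposition}

\subsection{The position of the bubbles}

For $i\in\hat S$ we set
\[
f_i=\sum_{j\in\hat S\setminus\{i\}}\frac{z_j-z_i}{|z_j-z_i|^2},\qquad r=M^{-11/20}.
\]

\begin{lemma}\label{trap}
There are points $p_i$, $i\in\hat S$, with $p_{-i}$ the mirror image of $p_i$, such that
\[
|p_i-z_i|\lesssim M^{-1/2},\qquad\nabla W(p_i)=4f_i,\qquad D^2W\gtrsim M^{1/2}\,\mathrm{Id}\ \mbox{ in }D_i=B(p_i,r).
\]
\end{lemma}

\begin{proof}
By symmetry we can take $i\in S$. By \eqref{margin} and \eqref{far}, the number $\lambda=e_i\cdot f_i-\theta_i$ is at least $\delta/2$, so $\lambda\asymp1$. In view of \eqref{propW}, the equation $\nabla W=4f_i$ is equivalent to
\[
2M\zeta=4f_i\cdot(0,1),\qquad w'(x_1)=4f_i\cdot(1,q'(x_1)).
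\]
With $t=x_1-a_i$, the second equation reads $Mx_1g(x_1)=4\lambda+O_*(|t|)$. Near $a_i$ we have $x_1g(x_1)\asymp t^2$. By the intermediate value theorem there is a solution with $t>0$ and $t\asymp M^{-1/2}$. The first equation then determines $p_i$.

In $D_i$ we still have $t\asymp M^{-1/2}$. Hence $w''\gtrsim M^{1/2}$ and $|q''|\lesssim M^{-1/2}$ there. Moreover $|\zeta|\lesssim r$. We conclude from the formula
\[
D^2W=2M\,\nabla\zeta\otimes\nabla\zeta+(w''-2M\zeta q'')\,dx_1\otimes dx_1,\qquad\nabla\zeta=(-q',1).\qedhere
\]
\end{proof}

\subsection{The fixed point problem}

Let $0<\tau<M^{-2/3}$ be a small number, to be chosen later. It does not enter the definition of $K$, so its size is irrelevant. We put
\[
m_-=1-M^{-2/3},\qquad m_+=1-\tau,\qquad\Omega=\Sd\setminus\bigcup_{i\in\hat S}D_i .
\]
Let $\cC$ be the closed convex set of even functions $0\leq\mu\in L^3(\sigma)$ such that
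\[
m_-\leq\mu(D_i)\leq m_+\ \mbox{ for all }i\in\hat S,\qquad\|\mu\|_{L^3(\Omega,\sigma)}\leq1/R .
\]
Every $\mu\in\cC$ satisfies \eqref{tail}, and its mass is $m\leq2N+1$. Let $v$ be the solution of \eqref{aux}, which is even by uniqueness, and let $u$, $\gamma$ be as in Section 2. We denote by $\mu_i$ the restriction of $\mu$ to $D_i$. In this section $m_i$ stands for its mass. We define
\[
U_i(x)=-4\int\log|x-x'|\,d\mu_i(x'),\qquad\Phi_i=W-u+U_i .
\]
On $D_i$ we have $0\leq U_i\leq4G\mu_i$. Moreover, by \eqref{G} and \eqref{green},
\begin{equation}\label{regular}
|v-U_i-\gamma|\leq Cm\log R\quad\mbox{in }D_i .
\end{equation}

\begin{lemma}\label{convex}
For every $\mu\in\cC$ there is $\bar p_i\in B(p_i,r/4)$ such that, in $D_i$,
\[
(x-\bar p_i)\cdot\nabla\Phi_i(x)\gtrsim M^{1/2}|x-\bar p_i|^2,\qquad|\nabla\Phi_i|\lesssim M .
\]
\end{lemma}

\begin{proof}
The function $\psi=u-U_i-4f_i\cdot x$ is harmonic in $D_i$. We compute its gradient from \eqref{grad}. Each $\mu_j$ has mass $1+O_*(M^{-2/3})$ and is supported at distance $O_*(M^{-1/2})$ from $z_j$. The measure $\nu$ contributes $O_*(1/R)$, and so does the restriction of $\mu$ to $\Omega$, by H\"older's inequality. Hence $|\nabla\psi|\lesssim M^{-1/2}$ in $D_i$, and the bound on $\nabla\Phi_i$ follows.

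We have $\nabla\Phi_i=\nabla W-\nabla W(p_i)-\nabla\psi$. By Lemma \ref{trap}, $(x-p_i)\cdot\nabla\Phi_i>0$ for $|x-p_i|\geq r/4$. So $\Phi_i$ attains its minimum at a critical point $\bar p_i\in B(p_i,r/4)$. By the interior estimates for harmonic functions,
\[
|\nabla\psi(x)-\nabla\psi(\bar p_i)|\lesssim M^{-1/2}r^{-1}|x-\bar p_i|=M^{1/20}|x-\bar p_i|\quad\mbox{in }D_i .
\]
We conclude by using Lemma \ref{trap} again.
\end{proof}

Let $\Pi$ be the projection of $\R$ onto $[m_-,m_+]$, and
\[
Z_i=\int_{D_i}e^{v-W}d\sigma .
\]
For $s\in[0,1]$ we define $T_s:\cC\to\cC$ by
\[
T_s(\mu)=\left\{\begin{array}{ll}
\displaystyle\Pi\Big(m_i+\log\frac{m_i}{Z_i}\Big)\,\frac{e^{v-W-(1-s)U_i}}{\int_{D_i}e^{v-W-(1-s)U_i}\,d\sigma} & \mbox{in }D_i,\\[14pt]
\displaystyle\min\Big\{1,\frac{1}{R\,\|e^{v-W}\|_{L^3(\Omega,\sigma)}}\Big\}\,e^{v-W} & \mbox{in }\Omega .
\end{array}\right.
\]
By Lemma \ref{level}, this is a continuous and compact homotopy. We shall first find a fixed point of $T_1$. Then we shall see that neither $\Pi$ nor the minimum is active at it.

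\begin{lemma}\label{fixed}
Let $T_s(\mu)=\mu$ and $i\in\hat S$. Then
\begin{equation}\label{variance}
\int|x-\bar p_i|^2\,d\mu_i\lesssim M^{-1/2}(1-sm_i),
\end{equation}
and, for every smooth vector field $X$,
\begin{equation}\label{Qs}
|\cQ_{s\mu_i}(X)|\lesssim M\sup|X| .
\end{equation}
\end{lemma}

\begin{proof}
The Lebesgue density $\varrho$ of $\mu_i$ is a multiple of $e^{-\Phi_i+sU_i}$, and belongs to $C^1(\overline{D}_i)$. The divergence theorem gives
\begin{equation}\label{div}
\int\dv X\,d\mu_i-2s\iint H_X\,d\mu_i\,d\mu_i=\int X\cdot\nabla\Phi_i\,d\mu_i+\int_{\partial D_i}(X\cdot\n)\,\varrho .
\end{equation}
For $X=x-\bar p_i$ the left hand side equals $2m_i(1-sm_i)$, and $X\cdot\n\geq r/2$. By Lemma \ref{convex} we obtain \eqref{variance}, and also $\int_{\partial D_i}\varrho\leq4/r$. With this bound, \eqref{Qs} follows from \eqref{div} multiplied by $s$.
\end{proof}

\begin{lemma}\label{degree}
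For every $\tau$, the map $T_1$ has a fixed point.
\end{lemma}

\begin{proof}
Let $T_s(\mu)=\mu$. The mass of $s\mu_i$ is at most $1-\tau$. We apply Lemma \ref{quant} with $\e$ a small multiple of $\tau$ and $\rho_1=\e M^{-2}$, as \eqref{Qs} allows. It gives a radius, independent of $s$ and $\mu$, such that no disk of that radius has $s\mu_i$-mass larger than $1/8$. By Lemma \ref{BM}, $e^{sU_i}$ is bounded in $L^3(D_i)$. Since $U_i\geq0$ and $\Phi_i$ has bounded oscillation, $\mu_i$ is bounded in $L^3$. So the fixed points of all the maps $T_s$ form a bounded set.

The range of $T_0$ is bounded, again because $\Phi_i$ has bounded oscillation. Let $\pi$ be the nearest point projection of $L^3(\sigma)$ onto $\cC$. It is continuous and maps bounded sets to bounded sets. On a large ball, the Leray-Schauder degree of $I-T_s\circ\pi$ is independent of $s$, and it equals $1$ for $s=0$.
\end{proof}

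\subsection{Removal of the constraints}

\begin{proof}[Proof of Proposition \ref{suf}]
Let $T_1(\mu)=\mu$. Then $\mu_i=(m_i/Z_i)\,e^{v-W}$ and $m_i=\Pi(m_i+\log(m_i/Z_i))$. If $Z_i\neq m_i$, there are only two possibilities: either $m_i=m_-$ and $Z_i>m_i$, or $m_i=m_+$ and $Z_i<m_i$. We exclude both.

\medskip

Assume that $m_i=m_-$, and take $\e$, $\rho_1$, $\rho$ as in \eqref{rho}. We have $m_-<1-C\e$. So, by \eqref{Qs} and Lemma \ref{quant}, no disk of radius $\rho$ has $\mu_i$-mass larger than $1/8$. Lemma \ref{BM} gives $\int_{D_i}e^{U_i}d\sigma\leq\exp(CM^{4/5})$. On $D_i$ we have $W\gtrsim M$, and $e^\gamma\leq1$ by Lemma \ref{level}. By \eqref{regular}, $Z_i\leq\exp(-M^{9/10})<m_i$.

\medskip

Assume that $m_i=m_+$. By \eqref{variance}, $\int|x-\bar p_i|^2d\mu_i\leq\tau$. For small $\tau$, the disk $B(\bar p_i,4\sqrt\tau)$ is contained in $D_i$ and has $\mu_i$-mass at least $3/4$. On this disk $U_i\geq-3\log(8\sqrt\tau)$, and therefore
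\[
\int_{D_i}e^{U_i}dx\geq C^{-1}\tau^{-1/2}.
\]
By \eqref{regular} and Lemma \ref{level}, $v-U_i-W$ is bounded from below in $D_i$, independently of $\tau$. We fix $\tau$ so small that these estimates force $Z_i>1>m_i$.

\medskip

Thus $\mu=e^{v-W}$ in each $D_i$, and it remains to consider $\Omega$. By \eqref{variance},
\[
\mu_i\{|x-p_i|\geq r/2\}\lesssim M^{-1/2}M^{-2/3}r^{-2}=M^{-1/15}.
\]
Let $x\in\Omega$ and $L=2\log R$. By \eqref{G} and the symmetry of $G$, the set $\{G(x,\cdot)>L\}$ does not meet any disk $B(p_i,r/2)$. Since $\mu(\Omega)\leq1/R$, its mass is less than $1/8$. We now use Lemmas \ref{BM} and \ref{level}, together with $W\geq0$, $m\leq2N+1$ and $\kappa\geq R^{16N+10}$. They give
\[
\|e^{v-W}\|_{L^3(\Omega,\sigma)}\leq e^{\gamma}\|e^{4G\mu}\|_{L^3(\Omega,\sigma)}\leq e^{Cm}\kappa^{-1}R^{8m}\leq e^{Cm}R^{-2}<1/R .
\]
Hence $\mu=e^{v-W}$ also in $\Omega$. So $v$ solves \eqref{sphere}, and it is smooth by elliptic regularity. The assertion about the masses holds because $\mu\in\cC$ and $D_j\subset B_j$.
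\end{proof}

\section{Proof of Theorems \ref{main2} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{main2}]
We take $P$ as in \eqref{K}. The statement on the critical points is Lemma \ref{morse}. By conformal invariance, the problem in b) is equivalent to \eqref{sphere} on the hemisphere $\{y_1>0\}$, with homogeneous Neumann condition. By reflection, its solutions correspond to the even solutions of \eqref{sphere}. So b) implies a). Proposition \ref{nec} shows that a) implies c), and Proposition \ref{suf} that c) implies b). The solution given by Proposition \ref{suf} determines $S$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the subset sum problem: given distinct positive integers $\alpha_1,\dots,\alpha_p$ and an integer $T$ with $1\leq T\leq\Sigma=\sum\alpha_j$, decide whether $\sum_{j\in J}\alpha_j=T$ for some set $J$. This problem is NP-complete by \cite{Karp}, where it is called Knapsack. The reduction from exact cover given there produces distinct integers. By Theorem \ref{main2}, it suffices to construct in polynomial time a network which has a self-supporting set if and only if such a $J$ exists.

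Let $D=100\,\Sigma^2$ and $t_j=D/\alpha_j\geq100$. The network has indices $A$, $B$ and $j=1,\dots,p$, and is given by
\[
\begin{array}{lll}
z_A=(0,0), & e_A=(1,0), & \displaystyle\theta_A=\frac12+\frac{T-1/2}{2D},\\[10pt]
z_B=(1,-1), & e_B=(1,2), & \displaystyle\theta_B=\frac12-\frac{T+1/2}{2D},\\[10pt]
z_j=(t_j-1,-t_j-1),\quad & e_j=(1,1),\quad & \displaystyle\theta_j=\frac{1}{2t_j^2+2}.
\end{array}
\]
The first coordinates of these points are distinct. A direct computation gives
\[
F_{AB}=F_{BA}=\tfrac12,\qquad F_{jl}=0,\qquad F_{jA}=2\theta_j,\qquad F_{jB}>0,
\]
for $1\leq j,l\leq p$ with $j\neq l$, and
\[
F_{Aj}=\frac{t_j-1}{2t_j^2+2},\qquad F_{Bj}=-\frac{t_j+2}{2t_j^2-4t_j+4}.
\]
The last two numbers differ from $\alpha_j/(2D)$ and $-\alpha_j/(2D)$, respectively, by at most $3/t_j^2$. Moreover $\sum3/t_j^2\leq3\Sigma^2/D^2<1/(4D)$.

A self-supporting set contains $A$ or $B$, because $F_{jl}=0$. The inequality at $A$ fails if $B$ is absent, and the inequality at $B$ fails if $A$ is absent. So the set has the form $\{A,B\}\cup J$. For any such set the inequalities at $j\in J$ hold. The inequality at $A$ holds if and only if $\sum_{j\in J}\alpha_j\geq T$, and the one at $B$ if and only if $\sum_{j\in J}\alpha_j\leq T$. This concludes the proof.
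\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson, The Nirenberg problem of prescribed Gauss curvature on $S^2$, Comment. Math. Helv. 96 (2021), 215--274.

\bibitem{BP} S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, Calc. Var. Partial Differential Equations 6 (1998), 1--38.

\bibitem{BGS} F. Borer, L. Galimberti, M. Struwe, ``Large'' conformal metrics of prescribed Gauss curvature on surfaces of higher genus, Comment. Math. Helv. 90 (2015), 407--428.

\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{ChL} K. C. Chang, J. Q. Liu, On Nirenberg's problem, Internat. J. Math. 4 (1993), 35--58.

\bibitem{CGY} S.-Y. A. Chang, M. Gursky, P. C. Yang, The scalar curvature equation on 2- and 3-spheres, Calc. Var. Partial Differential Equations 1 (1993), 205--229.

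\bibitem{ChYg} S.-Y. A. Chang, P. C. Yang, Prescribing Gaussian curvature on $S^2$, Acta Math. 159 (1987), 215--259.

\bibitem{ChenLi} W. Chen, C. Li, A necessary and sufficient condition for the Nirenberg problem, Comm. Pure Appl. Math. 48 (1995), 657--667.

\bibitem{ML} G. Cort\'es, M. Esteban-Casadevall, Y. Feng, J. Henkel, E. Hirst, T. Schettini Gherardini, A. G. Stapleton, A machine learning approach to the Nirenberg problem, arXiv:2602.12368.

\bibitem{dKM} M. del Pino, M. Kowalczyk, M. Musso, Singular limits in Liouville-type equations, Calc. Var. Partial Differential Equations 24 (2005), 47--81.

\bibitem{dPR} M. del Pino, C. Rom\'an, Large conformal metrics with prescribed sign-changing Gauss curvature, Calc. Var. Partial Differential Equations 54 (2015), 763--789.

\bibitem{EGP} P. Esposito, M. Grossi, A. Pistoia, On the existence of blowing-up solutions for a mean field equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.

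\bibitem{Han} Z. C. Han, Prescribing Gaussian curvature on $S^2$, Duke Math. J. 61 (1990), 679--703.

\bibitem{jlmr} A. Jevnikar, R. L\'opez-Soriano, M. Medina, D. Ruiz, Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures, arXiv:2004.14680.

\bibitem{Ji} M. Ji, On positive scalar curvature on $S^2$, Calc. Var. Partial Differential Equations 19 (2004), 165--182.

\bibitem{Karp} R. M. Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum, New York, 1972, 85--103.

\bibitem{KW} J. L. Kazdan, F. W. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.

\bibitem{LS} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{lsrsr} R. L\'opez-Soriano, F. J. Reyes-S\'anchez, D. Ruiz, Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature, arXiv:2602.15471.

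\bibitem{Moser} J. Moser, On a nonlinear problem in differential geometry, in: Dynamical Systems (M. Peixoto, ed.), Academic Press, New York, 1973, 273--280.

\bibitem{NS} K. Nagasaki, T. Suzuki, Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities, Asymptotic Anal. 3 (1990), 173--188.

\bibitem{Platt} D. Platt, Non-uniqueness and symmetries for the Nirenberg problem using computer assistance, arXiv:2603.29544.

\bibitem{Ruiz} D. Ruiz, Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures, arXiv:2108.12815.

\bibitem{Schochet} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. Partial Differential Equations 20 (1995), 1077--1104.

\bibitem{SS} T. Senba, T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations 6 (2001), 21--50.

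\bibitem{Struwe} M. Struwe, The prescribed curvature flow on the disc, Ars Inveniendi Analytica (2024), Paper No. 5.

\bibitem{XuYang} X. Xu, P. C. Yang, Remarks on prescribing Gauss curvature, Trans. Amer. Math. Soc. 336 (1993), 831--840.

\end{thebibliography}

\end{document}
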